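\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{Pointwise gradient recovery for elliptic systems with touching interfaces: Nitsche's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gradient of the solution in a composite with smooth inclusions stays bounded when the inclusions touch, by theorems of Li and Vogelius and of Li and Nirenberg. We prove that it can be computed at every point, with optimal and superconvergent order, on a mesh that does not resolve the gaps. We treat elliptic systems, including elasticity, in any dimension, with smooth interfaces that may touch or partly coincide. For a stabilized unfitted Nitsche method of degree $k$ we establish a best approximation property in $W^{1,\infty}$, without logarithms. The gradient error is therefore $\mathcal O(h^k)$ everywhere, also in cusps and in arbitrarily thin layers. A local polynomial preserving recovery reaches every order below $2k$ in the maximum norm, and one more solve with the same matrix gives order $2k$. All constants are independent of the distances between the interfaces and of how they cut the mesh. An example shows that the usual ghost penalty alone can leave an error of order one in a thin layer.
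\end{abstract}

\section{Introduction}

In many interface problems the quantity of interest is a pointwise value of the gradient. Damage in a fiber composite, for instance, starts where the stress is largest, and this often happens in the narrow gap between two fibers \cite{BASL}. Such gaps are hard to mesh. A mesh of practical size has elements that contain several interfaces, and it may have no element inside the material whose stress is wanted.

The continuous problem is well understood. Li and Vogelius \cite{LV} for equations, and Li and Nirenberg \cite{LN} for systems, proved gradient bounds that do not depend on the distance between the inclusions. Bounds of the same kind for higher derivatives are due to Dong and Xu \cite{DX} and Kim \cite{Kim}. It is natural to ask whether a numerical method can have pointwise error bounds with the same independence.

The unfitted Nitsche method of Hansbo and Hansbo \cite{HH} uses one finite element function for each material and couples these functions weakly. Small cuts are controlled by a ghost penalty \cite{Bu,CutFEM}, and high order versions are available \cite{LR,WX}. The analysis is carried out in energy and $L^2$ norms. It assumes that the mesh resolves the geometry, typically in the sense that each cut element is close to an element contained in the same material. For nearly touching perfect conductors and rigid inclusions, energy estimates uniform in the gap have been proved on specially graded meshes \cite{LLLZ}.

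Less is known about pointwise errors. Guzm\'an, S\'anchez and Sarkis \cite{GSS} obtained maximum norm estimates for finite elements in two dimensions when the jumps are prescribed and the coefficient is continuous. For finite differences, almost second order gradients were established by Beale and Layton \cite{BL} in that situation. Discontinuous coefficients are treated by Li, Ji and Chen \cite{LJC} and by Zhou \cite{Zhou}. These results concern scalar equations with a resolved interface. Guo and Yang \cite{GY} applied the polynomial preserving recovery (PPR) of \cite{ZN} on each fictitious domain of the linear Nitsche method. Their estimate is of order $h^{3/2}$ in $L^2$, for one interface in the plane and a nearly structured mesh. Its proof uses a pointwise $\mathcal O(h)$ bound for the gradient error on cut elements, which is not established there.

In this paper, we answer the question above for elliptic systems in $\R^d$ with finitely many smooth interfaces that do not cross. The mesh is any quasi-uniform triangulation, and the degree $k\ge1$ is arbitrary. We obtain three approximations of the gradient:
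\begin{align*}
\|\nabla u-\nabla u_h\|_{L^\infty}&\le Ch^k &&\text{(Theorem \ref{thm:best}, Corollary \ref{cor:max})},\\
\|\nabla u-\nabla u_h^*\|_{L^\infty}&\le C(h^{2k}H^{-k}+H^m)&&\text{(Theorem \ref{thm:super})},\\
\|\nabla u-\nabla u_h^{**}\|_{L^\infty}&\le Ch^{2k}&&\text{(Theorem \ref{thm:two})}.
\end{align*}
Here $u_h$ is the Nitsche solution, $u_h^*$ is recovered by fits of degree $m$ on patches of radius $H$, and $u_h^{**}$ needs one more solve. The norms include every point of every material. The constants do not depend on the gaps or the cuts. They do depend on the number of interfaces and on the contrast of the materials.

The key idea is that a thin material is controlled by its neighbor through Cauchy data. We use this to stabilize the method, to extend the exact solution across cusps, and to transport a fitted polynomial from a thick material to the thin ones. Several ingredients have precedents. The flux jump is penalized in \cite{WX}, and extended jump conditions and Cauchy extensions are used for immersed elements in \cite{ABL,GL}. Our regularity argument combines the compactness method of \cite{AL}, the laminate estimates of \cite{CKV,LN}, and approximate polynomial solutions in the manner of \cite{DS}. The form of the localized estimate goes back to Rannacher and Scott \cite{RS} and Schatz \cite{Sch}. Least squares fitting on wide patches is used for smooth problems in \cite{Wang,HSWW}.

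The rest of the paper is organized as follows. In Section 2, we introduce the problem and the method and prove coercivity. In Section 3, we construct the extension of the exact solution. Section 4 contains the maximum norm analysis. In Section 5, we define the recovery and prove its superconvergence. In Section 6, we show by an example that the additional stabilization is needed.

\section{Nitsche's method for touching interfaces}

\subsection{Elliptic interface problem}

Let $\Omega=U_0\subset\R^d$, $d\ge2$, be a bounded domain, and let $U_1,\dots,U_N$ be open subsets. Put $\Gamma_l=\partial U_l$, and let $n$ be the outward normal of $U_l$.

\begin{assumption}\label{ass:geo}
Each $l\ge1$ has a parent $l^+<l$ with $U_l\subset U_{l^+}$, and sets with the same parent are disjoint. There is $r_*>0$ such that, within distance $r_*$ of any point of $\Gamma_l$, the set $U_l$ is the region below a smooth graph over the tangent plane. The derivatives of each order of these graphs are uniformly bounded.
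\end{assumption}

Nothing is assumed about the distance between different $\Gamma_l$. They may touch each other or $\partial\Omega$, and they may coincide on open pieces. The phase $\Omega_j$ and the closed phase $K_j$ are
\[
\Omega_j=U_j\setminus\bigcup_{l^+=j}\overline{U_l},\qquad K_j=\overline{U_j}\setminus\bigcup_{l^+=j}U_l .
\]
The $K_j$ cover $\overline\Omega$, and $\Gamma_l\subset K_l\cap K_{l^+}$ for $l\ge1$. Also $\Gamma_0\subset K_0$. The set $K_j$ may have zero thickness in places. We regard the phases as the vertices of a tree, in which $\Gamma_l$ is the edge from $l$ to $l^+$. For a set $D$ let
\[
J(D)=\{j: K_j\cap D\ne\emptyset\},\qquad I(D)=\{l:\Gamma_l\cap D\neq\emptyset\}.
\]

\begin{lemma}\label{lem:tree}
If $D$ is convex and meets $\overline\Omega$, then $J(D)$ is a connected subtree, and its edges are the elements of $I(D)\setminus\{0\}$.
\end{lemma}
\begin{proof}
Suppose the edge $l$ lies on the path from $i$ to $j$. Then one of $K_i,K_j$ is contained in $\overline{U_l}$, and the other misses $U_l$. Hence every segment from $K_i$ to $K_j$ meets $\Gamma_l$. Finally, $l\in I(D)\setminus\{0\}$ implies $l,l^+\in J(D)$.
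\end{proof}

We work with tuples $v=(v_j)$ of $\R^\nu$-valued functions, and put $\jp v=v_l-v_{l^+}$ on $\Gamma_l$, with $v_{0^+}=0$. In integrals over $\Omega$, a tuple stands for its physical function
\begin{equation}\label{eq:tele}
\sum_j v_j1_{\Omega_j}=\sum_l(v_l-v_{l^+})1_{U_l}\qquad\text{a.e.}
\end{equation}
By this identity, integration by parts is only ever needed on the smooth sets $U_l$.

Let $S$ be the identity on $\R^{\nu\times d}$ or, in the case of elasticity, $\nu=d$ and $S\xi=(\xi+\xi^T)/2$. The coefficients $A_j(x)$ are symmetric linear maps on $\R^{\nu\times d}$. They are smooth on $\R^d$, with bounded derivatives, and satisfy
\[
A_j=A_jS,\qquad A_j\xi:\xi\ge\lambda|S\xi|^2,\qquad\lambda>0 .
\]
Write $A=A_j$ in $\Omega_j$, $\sigma_j(v)=A_j\nabla v$ and $L_jv=-\operatorname{div}\sigma_j(v)$. The space $\mathcal R=\{\rho:S\nabla\rho=0\}$ consists of the constants or of the rigid motions. Given smooth data, with each $f_j$ defined on $\R^d$, we consider
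\begin{equation}\label{eq:pde}
L_ju_j=f_j\ \text{ in }\Omega_j,\qquad \jp u=q_l\ \text{ on }\Gamma_l\ (l\ge0),\qquad\jp{\sigma(u)n}=g_l\ \text{ on }\Gamma_l\ (l\ge1).
\end{equation}
The case $l=0$ is the Dirichlet condition. To define the solution, choose a smooth tuple $w$ with these jumps. This can be done going down the tree, since each $w_l$ has to match Cauchy data on $\Gamma_l$ only. Then $u=w+v$, where $v\in H_0^1(\Omega)$ is the weak solution of $-\operatorname{div}(A\nabla v)=f-Lw$. By \eqref{eq:tele}, $u$ does not depend on the choice of $w$.

Balls $B_r(y)$ are closed, and $\|v\|_{y,r}=r^{-d/2}\|v\|_{L^2(B_r(y)\cap\Omega)}$. We write $a\lesssim b$ for $a\le Cb$. Constants may depend on $d,\nu,N,\lambda,r_*,\operatorname{diam}\Omega$, the polynomial degrees, and finitely many derivative bounds for the $\Gamma_l$ and $A_j$. They may also depend on the mesh regularity and the penalty parameter below. They never depend on $h$, on the distances between the $\Gamma_l$, or on their position in the mesh.

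The following theorem is proved in Section 3.

\begin{theorem}\label{thm:reg}
For each $m\ge2$, the solution of \eqref{eq:pde} is the physical function of a tuple with $u_j\in C^m(\R^d)$ and the following properties. The jump conditions hold at every point of each $\Gamma_l$. The derivatives of order at most $m-2$ of $L_ju_j-f_j$ vanish on $K_j$. The norm $\|u\|_{C^m}=\max_j\|u_j\|_{C^m(\R^d)}$ is bounded by a constant times finitely many $C^s$ norms of the data.
\end{theorem}

From now on $u$ denotes such a tuple, of the regularity that is needed.

\subsection{Nitsche's method}

Take a conforming, shape regular, quasi-uniform mesh of $\R^d$ by closed simplices. Its maximal diameter is $h\le h_0$, where $h_0$ is a small constant. Let $\cT_h$ be the set of elements that meet $\overline\Omega$. Let $\cT_{j,h}$ consist of those that meet $K_j$, and let $\Omega_{j,h}$ be their union. The space $W_h$ consists of the tuples for which $v_j$ is continuous on $\Omega_{j,h}$ and $C^k$ on each element. The finite element space is
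\[
V_h=\{v\in W_h:\ v_j|_T\in\mathbb P_k\text{ for all }T\in\cT_{j,h}\text{ and all }j\},
\]
and $I_h$ is componentwise Lagrange interpolation. Let $\mathcal F_j$ be the set of faces shared by two elements of $\cT_{j,h}$, at least one of which meets $\bigcup_l\Gamma_l$.

On the interfaces we use the trace operators
\[
\cB_j^0v=v,\qquad\cB_j^1v=\sigma_j(v)n,\qquad\cB_j^sv=\partial_n^{s-2}L_jv\quad(s\ge2).
\]
If an interface runs along a face, derivatives are taken from one fixed adjacent element. Choose any measurable weights $\kappa_l\in[0,1]$ with $\kappa_0=1$, and put
\[
\{v\}=\kappa_lv_l+(1-\kappa_l)v_{l^+},\qquad\{v\}^*=(1-\kappa_l)v_l+\kappa_lv_{l^+}.
\]
With $[\partial_F^sv]$ the jump of the $s$th normal derivative across $F$, define
\begin{align}
s_h(w,v)&=\sum_{s=1}^kh^{2s-1}\Big(\sum_j\sum_{F\in\mathcal F_j}\langle[\partial_F^sw_j],[\partial_F^sv_j]\rangle_F+\sum_{l\ge1}\langle\jp{\cB^sw},\jp{\cB^sv}\rangle_{\Gamma_l}\Big),\label{eq:sh}\\
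a_h(w,v)&=\sum_j(\sigma_j(w_j),\nabla v_j)_{\Omega_j}+s_h(w,v)\notag\\
&\quad+\sum_{l\ge0}\Big(\frac\gamma h\langle\jp w,\jp v\rangle_{\Gamma_l}-\langle\{\sigma(w)n\},\jp v\rangle_{\Gamma_l}-\langle\jp w,\{\sigma(v)n\}\rangle_{\Gamma_l}\Big).\notag
\end{align}
The first part of $s_h$ is the usual ghost penalty. For $k=1$, the second part is just a penalty on the flux jump. Put $g_l^1=g_l$ and $g_l^s=\partial_n^{s-2}(f_l-f_{l^+})$ for $s\ge2$, and let
\begin{align*}
F_h(v)={}&(f,v)_\Omega+\sum_{l\ge0}\Big\langle q_l,\frac\gamma h\jp v-\{\sigma(v)n\}\Big\rangle_{\Gamma_l}\\
&+\sum_{l\ge1}\Big(\langle g_l,\{v\}^*\rangle_{\Gamma_l}+\sum_{s=1}^kh^{2s-1}\langle g_l^s,\jp{\cB^sv}\rangle_{\Gamma_l}\Big).
\end{align*}
The method is to find $u_h\in V_h$ such that
\begin{equation}\label{eq:fem}
a_h(u_h,v)=F_h(v)\qquad\text{for all }v\in V_h .
\end{equation}
We have $\jp{\sigma n\cdot v}=\{\sigma n\}\cdot\jp v+\jp{\sigma n}\cdot\{v\}^*$. Thus \eqref{eq:tele}, the divergence theorem and Theorem \ref{thm:reg} with $m\geq k+1$ give the consistency relation
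\begin{equation}\label{eq:cons}
a_h(u,v)=F_h(v)\qquad\text{for all }v\in W_h .
\end{equation}

For $v\in W_h$ and $T\in\cT_h$ we introduce
\[
|v|_T=\sum_{j\in J(T)}\sum_{s=1}^kh^{s-1}\|D^sv_j\|_{L^\infty(T)}+h^{-1}\sum_{l\in I(T)}\|v_l-v_{l^+}\|_{L^\infty(T)},
\]
and $\tn v^2=\sum_Th^d|v|_T^2$. These quantities measure each component on whole elements. Scaling gives
\begin{align}
|a_h(w,v)|&\lesssim\sum_{T\cap T'\ne\emptyset}h^d|w|_T|v|_{T'},\label{eq:cont}\\
|v-I_hv|_T&\lesssim h^k\max_{j\in J(T)}\|D^{k+1}v_j\|_{L^\infty(T)}.\label{eq:int}
\end{align}

Coercivity rests on two lemmas. Functions on $\Gamma_l$ are expanded at a point in the graph coordinates at that point.

\begin{lemma}\label{lem:cauchy}
Let $m\ge1$. There is $r_0>0$ such that the following holds for $r\le r_0$, $\bar y\in\Gamma_l$, $|y-\bar y|\le r$ and every $j$.

(a) For $p\in\mathbb P_m$,
\[
\|p\|_{L^\infty(B_r(\bar y))}\lesssim\sum_{s=0}^mr^{s-(d-1)/2}\|\cB_j^sp\|_{L^2(\Gamma_l\cap B_r(\bar y))}.
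\]

(b) Associate with $p\in\mathbb P_m$ three Taylor polynomials: that of $L_jp$ at $y$ of degree $m-2$, that of $p|_{\Gamma_l}$ at $\bar y$ of degree $m$, and that of $\sigma_j(p)n$ at $\bar y$ of degree $m-1$. This map is a bijection. After rescaling $B_r(y)$ to the unit ball, the map and its inverse are uniformly bounded.

Both statements also hold for a hyperplane in place of $\Gamma_l$.
\end{lemma}
\begin{proof}
First let the coefficient be constant and the surface be $x_d=0$. The matrix $b\mapsto(A_j(b\otimes e_d))e_d$ is positive definite. For $s\ge1$, up to sign, $\cB_j^sp$ is this matrix applied to $\partial_d^sp$, plus terms with fewer normal derivatives. So $\cB^s_jp=0$ on the plane for all $s\le m$ implies $p=0$. This proves (a) and the injectivity in (b). Surjectivity follows from
\[
\dim\mathbb P_m(\R^d)=\dim\mathbb P_{m-2}(\R^d)+\dim\mathbb P_m(\R^{d-1})+\dim\mathbb P_{m-1}(\R^{d-1}).
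\]
The bounds are uniform by compactness. After rescaling, the general case is an $\mathcal O(r)$ perturbation of this one.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $v\in W_h$. Suppose that for each $T\in\cT_h$ there is an affine function $\rho_T$, zero unless $T\subset\Omega$, with $\|v_j-\rho_T\|_{L^\infty(T)}\le h\beta_T$ for all $j\in J(T)$. Then there is a continuous piecewise affine $\tilde v\in H_0^1(\Omega)$ with
\[
\|\tilde v-\rho_T\|_{L^\infty(T)}\lesssim h\max_{T'\cap T\ne\emptyset}\beta_{T'}.
\]
\end{lemma}
\begin{proof}
Put $\rho_T=0$ and $\beta_T=0$ for $T\notin\cT_h$. Let $F$ be a face shared by $T$ and $T'$. If neither element lies in $\Omega$, then $\rho_T=\rho_{T'}$. Otherwise $F$ meets some $K_j$, and the continuity of $v_j$ gives $|\rho_T-\rho_{T'}|\le h(\beta_T+\beta_{T'})$ on $F$. The elements at a vertex $z$ are linked by faces that contain $z$. It therefore suffices to set $\tilde v(z)=\rho_T(z)$ for one such $T$, taking $T\not\subset\Omega$ whenever possible.
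\end{proof}

By Lemma \ref{lem:tree}, every $v\in W_h$ satisfies the hypothesis with constant functions $\rho_T$ and $\beta_T\lesssim|v|_T$. For the resulting $\tilde v$ and $j\in J(T)$,
\begin{equation}\label{eq:tilde}
h^{-1}\|v_j-\tilde v\|_{L^\infty(T)}+\|\nabla\tilde v\|_{L^\infty(T)}\lesssim\max_{T'\cap T\ne\emptyset}|v|_{T'} .
\end{equation}

\begin{theorem}\label{thm:coer}
There is a constant $\gamma_0$ such that $\tn v^2\lesssim a_h(v,v)$ for all $v\in V_h$ and $\gamma\ge\gamma_0$.
\end{theorem}
\begin{proof}
Let
\[
b_h(v)=\sum_j\|S\nabla v_j\|_{L^2(\Omega_j)}^2+h^{-1}\sum_l\|\jp v\|_{L^2(\Gamma_l)}^2+s_h(v,v).
\]
We first show that $\tn v^2\lesssim b_h(v)$. Let $h^d\beta_T^2$ be the part of $b_h(v)$ that comes from points within distance $C_1h$ of $T$, where $C_1$ is a large constant. Then $\sum_Th^d\beta_T^2\lesssim b_h(v)$. Fix $T$. Call a polynomial \emph{small} if it is $\mathcal O(h\beta_T)$ on $T$, and hence on any ball of radius $\mathcal O(h)$ about $T$. Write $v_j^{T'}$ for the polynomial $v_j|_{T'}$. We make two observations about elements $T',T''$ within distance $\mathcal O(h)$ of $T$.

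(i) If $T'$ and $T''$ share a face in $\mathcal F_j$, then $v_j^{T'}-v_j^{T''}$ is small. This follows from the ghost penalty.

(ii) If $\rho\in\mathcal R$ and $v_j^{T'}-\rho$ is small for one $j\in J(T')$, then it is small for all $j\in J(T')$. By Lemma \ref{lem:tree}, it suffices to cross one edge $l\ge1$, with a point $y\in\Gamma_l\cap T'$. The elements that meet $\Gamma_l\cap B_h(y)$ are linked to $T'$ by boundedly many faces in $\mathcal F_l\cap\mathcal F_{l^+}$. By (i), and since $\cB^s\rho=0$ for $s\ge1$,
\[
\sum_{s=0}^kh^{s-(d-1)/2}\big\|\cB_l^s(v_l^{T'}-\rho)-\cB_{l^+}^s(v_{l^+}^{T'}-\rho)\big\|_{L^2(\Gamma_l\cap B_h(y))}\lesssim h\beta_T .
\]
Lemma \ref{lem:cauchy}(a) now carries smallness across $\Gamma_l$, in either direction.

Suppose $T\subset\Omega$. Some phase $\Omega_i$ occupies at least the fraction $1/(N+1)$ of $T$. The Remez inequality \cite{BG} bounds the maximum of a polynomial on a convex set by its mean square on any subset of fixed relative measure. Hence $\|S\nabla v_i\|_{L^\infty(T)}\lesssim\beta_T$. As $\mathbb P_k$ has finite dimension, $v_i^T-\rho_T$ is small for some $\rho_T\in\mathcal R$. By (ii), this holds for all phases in $J(T)$.

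Suppose $T$ meets $\partial\Omega$ at $y$. Following the inner normal from $y$, we link $T$ through boundedly many faces to an element inside $\Omega$. We stop at the first such element, so all earlier ones meet $\partial\Omega$. Each of the faces then belongs to some $\mathcal F_j$. The previous case, (i) and (ii) give $\rho\in\mathcal R$ such that $v_j^T-\rho$ is small for all $j\in J(T)$. The penalty on $\Gamma_0$, (i) and Lemma \ref{lem:cauchy}(a) show that $\rho$ is small. So we may take $\rho_T=0$.

Let $\tilde v$ be given by Lemma \ref{lem:avg}. Since $S\nabla\rho_T=0$, Korn's inequality in $H_0^1(\Omega)$ gives $\|\nabla\tilde v\|_{L^2}^2\le2\|S\nabla\tilde v\|_{L^2}^2\lesssim b_h(v)$. Together with $|v|_T\lesssim\beta_T+|\nabla\rho_T|$, this proves $\tn v^2\lesssim b_h(v)$.

The two flux terms in $a_h(v,v)$ are bounded by $C\tn v\,(h^{-1}\sum_l\|\jp v\|^2_{L^2(\Gamma_l)})^{1/2}$. Young's inequality absorbs them when $\gamma$ is large.
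\end{proof}

We fix $\gamma\ge\gamma_0$.

\begin{remark}
By \eqref{eq:tilde} and the Poincar\'e inequality,
\[
\sum_j\|v_j\|^2_{L^2(\Omega_{j,h})}\lesssim a_h(v,v)\lesssim h^{-2}\sum_j\|v_j\|_{L^2(\Omega_{j,h})}^2\qquad(v\in V_h).
\]
So the stiffness matrix has condition number $\mathcal O(h^{-2})$, even if a phase has zero thickness.
\end{remark}

\section{Extension of the exact solution}

In this section, we prove Theorem \ref{thm:reg} with local bounds. Derivative estimates inside each phase are known \cite{DX,Kim}. We need in addition that each component extends to a $C^m$ function across cusps and across pieces of zero thickness, so we give a complete proof.

\subsection{Polynomial tuples}

Fix $m\ge2$. Let $y\in\overline\Omega$, $r\le r_0$ and $B=B_r(y)$. For $l\in I(B)$, let $y_l$ be the point of $\Gamma_l$ nearest to $y$. Consider tuples $P=(p_j)_{j\in J(B)}$ of polynomials of degree at most $m$. The \emph{defect} $\df_{y,r}(P)$ is the largest of the numbers
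\begin{align*}
&r^{s+2}|D^s(L_jp_j-f_j)(y)|,&&s\le m-2,\ j\in J(B),\\
&r^{s}|D_\Gamma^s(\jp P-q_l)(y_l)|,&&s\le m,\ l\in I(B),\\
&r^{s+1}|D_\Gamma^s(\jp{\sigma(P)n}-g_l)(y_l)|,&&s\le m-1,\ l\in I(B)\setminus\{0\}.
\end{align*}
Here $D_\Gamma$ denotes derivatives along $\Gamma_l$. Let $\cP_{y,r}$ be the affine space of tuples with zero defect. We write $\df^0_{y,r}$ and $\cP_{y,r}^0$ when the data are zero. If $r'<r$, restriction maps $\cP_{y,r}$ into $\cP_{y,r'}$.

\begin{lemma}\label{lem:tuple}
(a) For every $P$ there is $P^*\in\cP_{y,r}$ with $\max_j\|p_j-p_j^*\|_{L^\infty(B)}\lesssim\df_{y,r}(P)$.

(b) For every $P$ and every $i\in J(B)$,
\begin{align*}
\max_j\|p_j\|_{L^\infty(B)}&\lesssim\|p_i\|_{L^\infty(B)}+\df^0_{y,r}(P),\\
\max_j\|p_j\|_{L^\infty(B)}&\lesssim\|P\|_{y,r}+\df^0_{y,r}(P).
\end{align*}
\end{lemma}
\begin{proof}
For (a), first correct the top component of the subtree $J(B)$ by Lemma \ref{lem:cauchy}(b). Use $\Gamma_0$ if $0\in I(B)$, and any hyperplane through $y$ otherwise. Then go down the edges, applying the same lemma once for each edge. Applying it along the paths from $i$ gives the first bound in (b). The second follows by the Remez inequality, because some phase occupies a fixed fraction of $B$.
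\end{proof}

\subsection{Approximation of weak solutions}

In this subsection $q=g=0$. The constants depend only on $N$ and on the local bounds for the geometry and the coefficients. These bounds are preserved when the configuration is magnified.

\begin{lemma}\label{lem:step}
There are constants $\theta\in(0,1/8)$ and $r_1\le r_0$ with the following property. Let $r\le r_1$ and $B=B_r(y)$. Let $v\in H^1(B)$ vanish outside $\Omega$ and solve $-\operatorname{div}(A\nabla v)=f$ weakly in $B\cap\Omega$. For each $P\in\cP_{y,r}$ there is $P'\in\cP_{y,\theta r}$ such that
\[
\|v-P'\|_{y,\theta r}\le\theta^{m+1/2}\|v-P\|_{y,r}+Cr^{m+1}b,
\]
where $b=\max_j\big(\|p_j\|_{C^m(B)}+\|f_j\|_{C^{m-1}(B)}\big)$.
\end{lemma}
\begin{proof}
Fix $\theta$, to be chosen in Step 3. Suppose the claim fails along a sequence of configurations with $r\to0$ and $C\to\infty$. Put $a=\|v-P\|_{y,r}$. The choice $P'=P$ shows that $a>0$ and $r^{m+1}b/a\to0$. We pass to subsequences freely, and assume that the tree and all index sets are constant.

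\emph{Step 1: the limit is a laminate.} For $l\in I(B)$, let $\zeta_l$ be the extension of $\jp P|_{\Gamma_l}$ that is constant along normals. Since $P$ has zero defect, $|\zeta_l|+r|\nabla\zeta_l|\lesssim r^{m+1}b$ on $B$. Likewise $|\jp{\sigma(P)n}|\lesssim r^mb$ on $\Gamma_l\cap B$ for $l\ge1$, and $|L_jp_j-f_j|\lesssim r^{m-1}b$ on $B$. By \eqref{eq:tele}, the function
\[
\hat w=v-P+\sum_{l\in I(B)}\zeta_l1_{U_l}
\]
belongs to $H^1(B)$ and vanishes outside $\Omega$. Integration by parts on the sets $U_l$, and the trace and Poincar\'e inequalities, give
\[
|(A\nabla\hat w,\nabla\phi)|\lesssim r^{m+d/2}b\,\|\nabla\phi\|_{L^2},\qquad\phi\in H_0^1(B\cap\Omega).
\]
By the Caccioppoli and Korn inequalities, $\hat w(y+r\,\cdot)/a$ is bounded in $H^1(B_{3/4}(0))$. It converges, weakly in $H^1$ and strongly in $L^2$, to a function $w$ with $\|w\|_{L^2}\le1$.

The rescaled sets $U_l$, $l\in I(B)$, converge locally in $\R^d$ to half-spaces. Any two of them are nested or disjoint, so their boundaries are parallel, say to $x_d=0$. Some of these planes may coincide. The limit $\Omega^\infty$ of $\Omega$ is a half-space if $0\in I(B)$; otherwise we put $\Omega^\infty=\R^d$. The function $w$ vanishes outside $\Omega^\infty$. In $\Omega^\infty\cap B_{3/4}(0)$ it solves a homogeneous equation whose coefficient depends only on $x_d$ and is constant in each layer.

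\emph{Step 2: expansion of $w$.} Write $x=(x',x_d)$ and $\tau=\sigma(w)e_d$. By difference quotients, each tangential derivative $\partial_{x'}^\alpha w$ is a solution with an $H^1$ bound on $B_{1/2}(0)$. The equation gives $\partial_d\tau=-\sum_{i<d}\partial_i(\sigma(w)e_i)$. Hence all $\partial_{x'}^\alpha(w,\tau)$ lie in $H^1(\Omega^\infty\cap B_{1/2}(0))$. They are therefore continuous and bounded on $\overline{\Omega^\infty}\cap\{|x'|,|x_d|\le1/4\}$, with bounds independent of $\theta$ and of the layers.

Give $\partial_{x'}^\alpha w$ the weight $|\alpha|$, and $\partial_{x'}^\alpha\tau$ the weight $|\alpha|+1$. The derivative $\partial_dw$ is a bounded linear combination of $\tau$ and $\nabla_{x'}w$. It follows that the $x_d$-derivative of a quantity of weight $s$ is a bounded combination of quantities of weight $s+1$, with coefficients depending only on $x_d$.

We choose a base plane and a base phase $i$. If $0\in I(B_{\theta r}(y))$, take the limit of $\Gamma_0$ and $i=0$. Otherwise take $x_d=0$ and an $i$ with $y\in K_i$. On the base plane, take the Taylor polynomials of $w$ and $\tau$ at $x'=0$, of degrees $m$ and $m-1$. By Lemma \ref{lem:cauchy}(b), they are the Cauchy data of a polynomial solution of the limit equation of phase $i$. Matching Cauchy data along the edges of $J(B_{\theta r}(y))$ extends it to a tuple $Q$ of polynomial solutions.

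By \eqref{eq:tele}, the physical function of $Q$ solves the laminate equation in $\Omega^\infty\cap\{|x_d|<\theta\}$. It has the chosen Cauchy data on the base plane. Indeed, by the separation property in the proof of Lemma \ref{lem:tree}, every edge between $i$ and a layer adjacent to the base plane has the base plane as its limit.

Now consider the weighted quantities of $w-Q$ for $|x'|\le\theta$. Those of weight $m+1$ are bounded, since those of $Q$ vanish. Those of weight $s\le m$ are $\mathcal O(\theta^{m+1-s})$ on the base plane. Integrating in $x_d$, with descending induction on $s$, we obtain
\[
\theta^{-d/2}\|w-Q\|_{L^2(B_\theta(0)\cap\Omega^\infty)}\le C_*\theta^{m+1},
\]
where $C_*$ does not depend on $\theta$ or on the sequence.

\emph{Step 3: contradiction.} Choose $\theta$ with $C_*\theta^{1/2}<1$. The rescaled coefficients and surfaces converge smoothly, so the tuple $Q((\cdot-y)/r)$ has $\df^0_{y,\theta r}\to0$. By Lemma \ref{lem:tuple}(a), it differs by $o(1)$ from some $Q'\in\cP^0_{y,\theta r}$. For $P'=P+aQ'$ we get
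\[
\limsup a^{-1}\|v-P'\|_{y,\theta r}\le C_*\theta^{m+1}<\theta^{m+1/2},
\]
contrary to our assumption.
\end{proof}

\begin{proposition}\label{prop:jets}
Let $x\in\overline\Omega$ and $R\le r_1$. Let $v\in H_0^1(\Omega)$ solve $-\operatorname{div}(A\nabla v)=f$ weakly in $\Omega\cap B_{2R}(x)$, and put
\[
M(x,R)=\|\nabla v\|_{x,4R}+\max_j\sum_{s=0}^{m-1}R^{s+1}\|D^sf_j\|_{L^\infty(B_{2R}(x))}.
\]
For $y\in K_j\cap B_{R/4}(x)$ there are polynomials $p_j^y\in\mathbb P_m$, independent of $x$ and $R$, with the following properties. The tuple $(p_j^y)_{j\in J(\{y\})}$ satisfies the zero defect conditions for $j\in J(\{y\})$ and $l\in I(\{y\})$. If $y\in\Omega_j$, then $p_j^y$ is the Taylor polynomial of $v$. For $y,y'\in K_j\cap B_{R/4}(x)$,
\begin{align}
|D^sp_j^y(y)|&\lesssim R^{1-s}M(x,R),&&1\le s\le m,\label{eq:jet1}\\
|D^s(p_j^y-p_j^{y'})(y)|&\lesssim R^{1/2-m}|y-y'|^{m+1/2-s}M(x,R),&&0\le s\le m.\label{eq:jet2}
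\end{align}
Moreover, $|p_j^y(y)|\lesssim\|v\|_{x,2R}+RM(x,R)$.
\end{proposition}
\begin{proof}
By magnification we may assume $R=r_1$. Write $M=M(x,R)$. If $B_{2R}(x)\subset\Omega$, subtract the mean of $v$ on this ball; constants have zero defect there. Otherwise the zero extension of $v$ vanishes on a fixed fraction of $B_{4R}(x)$. In both cases the Poincar\'e inequality lets us assume $\|v\|_{x,2R}\lesssim M$.

Let $t_i=\theta^ir_1$. Lemma \ref{lem:tuple}(a), applied to the zero tuple, gives $P_0\in\cP_{y,t_0}$ of size $\mathcal O(M)$. Lemma \ref{lem:step} then gives $P_i\in\cP_{y,t_i}$. Put $a_i=t_i^{-m-1/2}\|v-P_i\|_{y,t_i}$, and let $b_i$ be the quantity $b$ for $P_i$. Lemma \ref{lem:step}, and Lemma \ref{lem:tuple}(b) applied to $P_{i+1}-P_i$, yield
\[
a_{i+1}\le a_i+Ct_i^{1/2}b_i,\qquad b_{i+1}\le b_i+Ct_i^{1/2}(a_i+a_{i+1}).
\]
Since $\sum t_i^{1/2}<\infty$, we have $a_i+b_i\lesssim M$. By restriction, for every $r\le r_1$ there is $P^{y,r}\in\cP_{y,r}$ with coefficients $\mathcal O(M)$ and
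\begin{equation}\label{eq:camp}
\|v-P^{y,r}\|_{y,r}\lesssim Mr^{m+1/2}.
\end{equation}
For $y\in K_j$, Lemma \ref{lem:tuple}(b) and a geometric series show that $p_j^{y,r}$ has a limit $p_j^y$ as $r\to0$, with
\begin{equation}\label{eq:lim}
\|p_j^y-p_j^{y,r}\|_{L^\infty(B_r(y))}\lesssim Mr^{m+1/2}.
\end{equation}
By the same lemma, every family in $\cP_{y,r}$ that approximates $v$ to order $o(r^m)$ has this limit. So $p_j^y$ is independent of $x$ and $R$. This proves all assertions except \eqref{eq:jet2}.

Let $r=|y-y'|$, so that $B_r(y')\subset B_{2r}(y)$. By Taylor's theorem, $\df_{y',r}(P^{y,2r})\lesssim Mr^{m+1}$. Apply the second bound of Lemma \ref{lem:tuple}(b) to $P^{y,2r}-P^{y',r}$ on $B_r(y')$. With \eqref{eq:camp} and \eqref{eq:lim}, we get $\|p_j^y-p_j^{y'}\|_{L^\infty(B_r(y'))}\lesssim Mr^{m+1/2}$. An inverse inequality gives \eqref{eq:jet2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
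After subtracting a smooth tuple with the given jumps, we may assume $q=g=0$ and $u=v\in H_0^1(\Omega)$. By Proposition \ref{prop:jets} and the energy estimate, $(p_j^y)_{y\in K_j}$ is a bounded Whitney field of class $C^{m,1/2}$ on the compact set $K_j$. Whitney's extension theorem \cite[Ch.~VI]{St} gives $v_j\in C^{m,1/2}(\R^d)$ with these Taylor polynomials. Its norm is bounded by that of the field, with a constant independent of the closed set. The zero defect conditions are the asserted equations.
\end{proof}

Near a point $x\notin K_j$ close to $K_j$, Whitney's extension is a partition of unity combination, at scale $\dist(x,K_j)$, of polynomials $p_j^y$ with $|y-x|\lesssim\dist(x,K_j)$. Hence \eqref{eq:jet1} and \eqref{eq:jet2} give, for a small constant $c$, the local bound
\begin{equation}\label{eq:local}
\|D^mv_j\|_{L^\infty(B_{cR}(y))}\lesssim R^{1-m}M(y,R),\qquad y\in K_j,\ R\le r_1 .
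\end{equation}

\section{Maximum norm analysis}

In this section, we prove the best approximation property. We start with a duality estimate. For $x\in\overline\Omega$ and $h\le H\lesssim1$, let $\Psi(x,H)$ be the set of smooth $\psi:\R^d\to\R^\nu$ supported in $B_H(x)$ such that
\[
|D^s\psi|\le H^{-d-1-s}\quad(0\le s\le k),\qquad\int\psi=0\ \text{ unless }B_H(x)\text{ meets }\partial\Omega .
\]
For such $\psi$, the Poincar\'e inequality gives
\begin{equation}\label{eq:poin}
|(v,\psi)_\Omega|\lesssim\|\nabla v\|_{x,2H},\qquad v\in H_0^1(\Omega).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $e\in W_h$ satisfy $a_h(e,v)=0$ for all $v\in V_h$. Then, for $\psi\in\Psi(x,H)$,
\[
|(e,\psi)_\Omega|\lesssim h^k\sum_{T\in\cT_h}\frac{h^d\,|e|_T}{(H+\dist(x,T))^{d+k}}\lesssim\Big(\frac hH\Big)^k\max_T|e|_T .
\]
\end{lemma}
\begin{proof}
Enlarging $H$ by a constant factor, we may assume that $H/h$ exceeds a large constant. Let $z\in H_0^1(\Omega)$ solve $-\operatorname{div}(A\nabla z)=\psi$. By \eqref{eq:poin}, $\|\nabla z\|_{L^2(\Omega)}\lesssim H^{-d/2}$. We claim that
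\begin{equation}\label{eq:decay}
\|\nabla z\|_{L^2(\Omega\setminus B_t(x))}\lesssim t^{-d/2},\qquad t\ge H.
\end{equation}
Only $4H\le t\le\operatorname{diam}\Omega$ needs proof. Let $G$ vanish in $B_t(x)$, with $\|G\|_{L^2}=1$. Define $v\in H_0^1(\Omega)$ by $(A\nabla v,\nabla\phi)=(G,\nabla\phi)$ for all $\phi\in H_0^1(\Omega)$. It solves the homogeneous equation in $B_t(x)$, so \eqref{eq:jet1} with $s=1$ gives $|\nabla v|\lesssim t^{-d/2}$ in $B_{t/2}(x)$. By \eqref{eq:poin}, $|(G,\nabla z)|=|(v,\psi)|\lesssim t^{-d/2}$. This proves \eqref{eq:decay}.

Represent $z$ by the tuple of Section 3, with $m=k+1$. Given $T$ and $j\in J(T)$, take $y\in T\cap K_j$ and $R=c'(H+\dist(x,T))$, where $c'$ is a small constant. The energy bound and \eqref{eq:decay} give $\|\nabla z\|_{y,4R}\lesssim R^{-d}$. If $B_{2R}(y)$ meets the support of $\psi$, then $R$ is comparable to $H$. Thus $M(y,R)\lesssim R^{-d}$ in all cases. As $H/h$ is large, $T\subset B_{cR}(y)$. By \eqref{eq:local} and \eqref{eq:int},
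\[
|z-I_hz|_T\lesssim h^k(H+\dist(x,T))^{-d-k}.
\]
The source $\psi$ is the same function in all phases, so all the interface data $g_l^s$ of $z$ vanish. Hence \eqref{eq:cons} and symmetry give
\[
(e,\psi)_\Omega=a_h(z,e)=a_h(z-I_hz,e).
\]
We conclude by \eqref{eq:cont}.
\end{proof}

Now we state the main result of this section.

\begin{theorem}\label{thm:best}
Let $w\in W_h$, and let $w_h\in V_h$ satisfy $a_h(w-w_h,v)=0$ for all $v\in V_h$. Fix $0\le\alpha<k$. For $h\le h_0$ and every $T_0\in\cT_h$,
\[
|w-w_h|_{T_0}\lesssim\inf_{\chi\in V_h}\ \max_{T\in\cT_h}\Big(\frac h{h+\dist(T,T_0)}\Big)^\alpha|w-\chi|_T .
\]
The constant and $h_0$ may also depend on $\alpha$.
\end{theorem}
\begin{proof}
Replacing $w$ by $w-\chi$, it suffices to bound $|w_h|_{T_0}$ by the right side with $\chi=0$. Put $e=w-w_h$ and $H=\Lambda h$, where $\Lambda\ge10$ will be fixed at the end. Until then, constants do not depend on $\Lambda$. Take $x_0\in T_0\cap\overline\Omega$ and define
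\[
E(v;y)^2=H^{-d}\sum_{T\cap B_H(y)\neq\emptyset}h^d|v|_T^2,\qquad\mu(y)=\Big(1+\frac{|y-x_0|}H\Big)^{-\alpha},
\]
\[
X=\sup_{y\in\overline\Omega}\mu(y)E(w_h;y),\qquad\delta=\max_T\ \big(\max_T\mu\big)\,|w|_T .
\]
Fix $y\in\overline\Omega$ and write $\mu=\mu(y)$. On balls of radius $\mathcal O(H)$ about $y$, the mean squares of $|w_h|_T$ and $|w|_T$ are $\lesssim (X/\mu)^2$ and $\lesssim(\delta/\mu)^2$, respectively.

Let $\varphi_t$ be a standard mollifier of radius $t$, and let $\tilde w_h$ be as in \eqref{eq:tilde}, extended by zero. Put $c_0=(\varphi_H*\tilde w_h)(y)$ if $B_{6H}(y)\subset\Omega$, and $c_0=0$ otherwise. Let $\xi\in V_h$ be obtained by subtracting $c_0$ from every component of $w_h$.

\emph{Step 1: a local energy estimate.} Let $0\le\omega\le1$ equal $1$ on $B_{2H}(y)$ and vanish outside $B_{3H}(y)$, with $|\nabla\omega|\lesssim1/H$. Write $\omega\circ v=I_h(\omega v)$, and put
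\[
Z^2=\sum_{T\cap B_{4H}(y)\ne\emptyset}\ \sum_{j\in J(T)}h^d\|\xi_j\|_{L^\infty(T)}^2 .
\]
Let $(a_{pp'})$ be the stiffness matrix in the nodal basis. By \eqref{eq:cont}, $|a_{pp'}|\lesssim h^{d-2}$, and $a_{pp'}=0$ unless the two nodes are within distance $3h$. Symmetry gives the localization identity (the IMS formula \cite{CFKS})
\[
a_h(\omega\circ\xi,\omega\circ\xi)=a_h(\xi,\omega^2\circ\xi)-\frac12\sum_{p,p'}(\omega_p-\omega_{p'})^2a_{pp'}\xi_p\xi_{p'} .
\]
The last sum is $\mathcal O(Z^2/H^2)$.

If $c_0\ne0$, the constant tuple $c_0$ has $|c_0|_T=0$ for $T\subset B_{6H}(y)$. Therefore
\[
a_h(\xi,\omega^2\circ\xi)=a_h(w_h,\omega^2\circ\xi)=a_h(w,\omega^2\circ\xi)\lesssim H^{d/2}\frac\delta\mu\,\tn{\omega^2\circ\xi}.
\]
Freezing one factor $\omega$ on each element gives $\tn{\omega^2\circ\xi}\lesssim\tn{\omega\circ\xi}+Z/H$. By Theorem \ref{thm:coer}, $\tn{\omega\circ\xi}\lesssim H^{d/2}\delta/\mu+Z/H$. We estimate $Z$ by \eqref{eq:tilde} and an inverse inequality, and obtain
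\begin{equation}\label{eq:cacc}
E(w_h;y)\lesssim\frac\delta\mu+\frac X{\Lambda\mu}+H^{-1}\|\tilde w_h-c_0\|_{y,5H}.
\end{equation}

\emph{Step 2: the lower order term.} Let $0<\eta<1$. By \eqref{eq:tilde},
\[
H^{-1}\|\tilde w_h-\varphi_{\eta H}*\tilde w_h\|_{y,5H}\lesssim\eta\|\nabla\tilde w_h\|_{y,6H}\lesssim\eta X/\mu .
\]
For $x\in B_{5H}(y)$, each component of $H^{-1}\big((\varphi_{\eta H}*\tilde w_h)(x)-c_0\big)$ has the form $C_\eta(\tilde w_h,\psi)_\Omega$ with $\psi\in\Psi(y,6H)$. We split
\[
(\tilde w_h,\psi)=(\tilde w_h-w_h,\psi)+(w-\tilde w,\psi)+(\tilde w,\psi)-(e,\psi).
\]
By \eqref{eq:tilde} and \eqref{eq:poin}, the first three terms are $\lesssim(\Lambda^{-1}X+\delta)/\mu$.

For the last term we use Lemma \ref{lem:dual}. Group the elements into balls of radius $H$ centered at the points $y'$ of an $H$-separated net in $\overline\Omega$. Since $\mu(y)/\mu(y')\le(1+|y-y'|/H)^\alpha$ and $\alpha<k$,
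\[
|(e,\psi)|\lesssim\Lambda^{-k}\sum_{y'}\Big(1+\frac{|y-y'|}H\Big)^{-d-k}E(e;y')\lesssim\Lambda^{-k}\frac{X+\delta}\mu .
\]

\emph{Step 3: absorption.} Insert these bounds in \eqref{eq:cacc} and take the supremum over $y$:
\[
X\le\big(C\eta+C_\eta\Lambda^{-1}\big)X+C_\eta\delta .
\]
Choose first $\eta$ and then $\Lambda$ so that the bracket is at most $1/2$. Then choose $h_0$ with $\Lambda h_0\le r_0$. Since $X$ is finite, $X\lesssim\delta$. Finally, $|w_h|_{T_0}\le\Lambda^{d/2}X$, and $\Lambda$ is now a constant.
\end{proof}

\begin{corollary}\label{cor:max}
Let $u$ solve \eqref{eq:pde} and let $u_h$ solve \eqref{eq:fem}. Then $\max_T|u-u_h|_T\lesssim h^k\|u\|_{C^{k+1}}$. Moreover, for every $j$,
\begin{align*}
\|\nabla(u_j-u_{j,h})\|_{L^\infty(\Omega_{j,h})}&\lesssim h^k\|u\|_{C^{k+1}},\\
\|u_j-u_{j,h}\|_{L^\infty(\Omega_{j,h})}&\lesssim h^{k+1}\ell_h\|u\|_{C^{k+1}},
\end{align*}
where $\ell_h=|\log h|$ if $k=1$, and $\ell_h=1$ if $k\geq2$.
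\end{corollary}
\begin{proof}
The first two bounds follow from \eqref{eq:cons}, Theorem \ref{thm:best} and \eqref{eq:int}. For the third, let $e=u-u_h$, $\|u\|_{C^{k+1}}=1$, $T\in\cT_{j,h}$ and $y\in T\cap\overline\Omega$. By \eqref{eq:tilde}, $e_j$ differs on $T$ from $\int_\Omega e\,\varphi_h(y-\cdot)$ by $\mathcal O(h^{k+1})$. Let $H_1$ be the first radius $2^ih$ whose ball about $y$ meets $\partial\Omega$, and write
\[
\varphi_h=\varphi_{H_1}+\sum_{H=2^ih<H_1}(\varphi_H-\varphi_{2H}).
\]
By Lemma \ref{lem:dual}, the term at scale $H$ contributes $\mathcal O(H(h/H)^kh^k)$. Summation completes the proof.
\end{proof}

\section{Superconvergent gradient recovery}

\subsection{Polynomial preserving recovery across interfaces}

A thin phase offers no room for a least squares fit. We therefore fit in a thick phase, and let the jump conditions determine the other components.

Fix $m\ge k+1$ and $4h\le H\le r_0$. Let $Y$ be a maximal $H/8$-separated subset of $\overline\Omega$. For $y\in Y$, the points of $B_H(y)$ within distance $cH$ of $\bigcup_l\Gamma_l$ have volume $\mathcal O(cH^d)$. So for a small constant $c$, the ball $B_H(y)$ contains a ball $B_{cH}(y^*)$ that lies in a single phase $\Omega_i$. Put $\omega_y=\varphi_{cH}(\cdot-y^*)$, and define
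\begin{equation}\label{eq:ls}
P_y=(p_{y,j})_j=\operatorname*{arg\,min}_{P\in\cP_{y,H}}\int\omega_y\,|p_i-u_{i,h}|^2 ,
\end{equation}
where $\cP_{y,H}$ is formed with the data $f,q,g$. This space is nonempty by Lemma \ref{lem:tuple}(a). By Lemma \ref{lem:tuple}(b), we have on $\cP^0_{y,H}$ the norm equivalence
\begin{equation}\label{eq:equiv}
\Big(\int\omega_y|p_i|^2\Big)^{1/2}\simeq\max_j\|p_j\|_{L^\infty(B_H(y))}.
\end{equation}
Thus \eqref{eq:ls} has a unique solution, on every mesh.

Let $(\phi_y)_{y\in Y}$ be a smooth partition of unity on $\bigcup_j\Omega_{j,h}$, with $\phi_y$ supported in $B_{H/2}(y)$ and $|D^s\phi_y|\lesssim H^{-s}$. The recovered solution is
\[
u^*_{j,h}=\sum_{y\in Y}\phi_y\,p_{y,j}\qquad\text{on }\Omega_{j,h},
\]
and the recovered gradient is $\nabla u^*_{j,h}$. If $\phi_y$ is nonzero somewhere on $\Omega_{j,h}$, then $j\in J(B_H(y))$. So every term that occurs is defined.

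\begin{remark}
There are $\mathcal O(H^{-d})$ fits. Each has a bounded number of unknowns and uses $\mathcal O((H/h)^d)$ elements. The total work is $\mathcal O(h^{-d})$.
\end{remark}

\subsection{Superconvergence analysis}

Put $\|u\|_*=\|u\|_{C^{m+1}}+\max_j\|f_j\|_{C^{m-1}}$. By Theorem \ref{thm:reg}, this is bounded in terms of the data, uniformly in the gaps.

\begin{theorem}\label{thm:super}
For every $j$ and $1\le s\le m+1$,
\[
\|D^s(u_j-u_{j,h}^*)\|_{L^\infty(\Omega_{j,h})}\lesssim H^{1-s}\big(h^{2k}H^{-k}+H^m\big)\|u\|_* .
\]
In particular, for $H=h^{2k/(m+k)}$ and $h$ small,
\[
\max_j\|\nabla u_j-\nabla u_{j,h}^*\|_{L^\infty(\Omega_{j,h})}\lesssim h^{2km/(m+k)}\|u\|_* .
\]
\end{theorem}
\begin{proof}
Let $\|u\|_*=1$, $\varepsilon=h^{2k}H^{-k}+H^m$ and $e=u-u_h$. Fix $y\in Y$.

The Taylor polynomials of degree $m$ of the $u_j$ at $y$ form a tuple with defect $\mathcal O(H^{m+1})$. For the jumps this is Taylor's theorem. For the equations, note that $L_ju_j-f_j$ vanishes to order $m-2$ at a point of $K_j\cap B_H(y)$, by Theorem \ref{thm:reg}. Lemma \ref{lem:tuple}(a) now gives $P^*\in\cP_{y,H}$ with
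\[
\|D^s(u_j-p_j^*)\|_{L^\infty(B_H(y))}\lesssim H^{m+1-s},\qquad0\le s\le m+1 .
\]
Let $\Pi$ be the least squares projection onto $\cP_{y,H}^0$ associated with \eqref{eq:ls}. Then
\[
u-P_y=(u-P^*)-\Pi(u-P^*)+\Pi e .
\]
By \eqref{eq:equiv}, all components of $\Pi(u-P^*)$ are $\mathcal O(H^{m+1})$ on $B_H(y)$.

To estimate $\Pi e$, take an orthonormal basis of $\cP_{y,H}^0$. If $B_H(y)\subset\Omega$, the constant tuples lie in this space, and we let the basis begin with them. For each remaining basis element $Q=(Q_j)$, the function $H^{-1}\omega_yQ_i$ is a bounded multiple of an element of $\Psi(y,H)$. Indeed, in the interior case its integral vanishes by orthogonality to the constants. Lemma \ref{lem:dual} and Corollary \ref{cor:max} give
\[
\Big|\int\omega_yQ_i\cdot e\Big|\lesssim H(h/H)^kh^k\le H\varepsilon .
\]
Put $c_y=\int\omega_ye$ if $B_H(y)\subset\Omega$, and $c_y=0$ otherwise. By \eqref{eq:equiv} and inverse inequalities,
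\begin{equation}\label{eq:patch}
\|D^s(u_j-p_{y,j}-c_y)\|_{L^\infty(B_H(y))}\lesssim H^{1-s}\varepsilon,\qquad0\le s\le m+1 .
\end{equation}

If $y,y'\in Y$ and $|y-y'|\le H$, each component of $c_y-c_{y'}$ is a bounded multiple of $H(e,\psi)$ with $\psi\in\Psi(y,2H)$. Hence $|c_y-c_{y'}|\lesssim H\varepsilon$. On $B_{H/2}(y)\cap\Omega_{j,h}$ we have
\[
u_j-u_{j,h}^*-c_y=\sum_{y'}\phi_{y'}\big((u_j-p_{y',j}-c_{y'})+(c_{y'}-c_y)\big).
\]
The Leibniz rule and \eqref{eq:patch} complete the proof.
\end{proof}

The exponent $2km/(m+k)$ exceeds $k$ and tends to $2k$ as $m\to\infty$. For linear elements it equals $4/3$ with quadratic fits and $3/2$ with cubic fits. The value $2k$ itself is reached by one step of defect correction, in the sense of \cite{Ste}. Let $r_h\in V_h$ solve
\[
a_h(r_h,v)=F_h(v)-a_h(u_h^*,v)\qquad\text{for all }v\in V_h,
\]
and put $u_h^{**}=u_h^*+r_h$.

\begin{theorem}\label{thm:two}
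For $m=3k$, $H=h^{1/2}$ and $h$ small,
\[
\max_j\|\nabla u_j-\nabla u_{j,h}^{**}\|_{L^\infty(\Omega_{j,h})}\lesssim h^{2k}\|u\|_* .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:cons}, Theorem \ref{thm:best} applies with $w=u-u_h^*$ and $w_h=r_h$. Take $\chi=I_hw$, and use \eqref{eq:int} and Theorem \ref{thm:super} with $s=k+1$. This gives
\[
\max_T|u-u_h^{**}|_T\lesssim(h/H)^k\big(h^{2k}H^{-k}+H^{3k}\big)\|u\|_*=2h^{2k}\|u\|_* .\qedhere
\]
\end{proof}

In particular, linear elements give the gradient and the peak stress $\|A\nabla u\|_{L^\infty(\Omega)}$ to second order, uniformly up to contact.

The recovery also gives an a posteriori estimator for each phase in each element:
\[
\eta_{T,j}=\|\nabla u_{j,h}^*-\nabla u_{j,h}\|_{L^\infty(T\cap\Omega_j)}.
\]

\begin{theorem}
Let $H=h^{2k/(m+k)}$. Suppose that
\[
E_{T,j}:=\|\nabla(u_j-u_{j,h})\|_{L^\infty(T\cap\Omega_j)}\ge c(u)h^k
\]
for some $c(u)>0$. Then, however small $T\cap\Omega_j$ is,
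\[
\Big|\frac{\eta_{T,j}}{E_{T,j}}-1\Big|\lesssim\frac{\|u\|_*}{c(u)}\,h^{k(m-k)/(m+k)} .
\]
\end{theorem}
\begin{proof}
The triangle inequality and Theorem \ref{thm:super} give $|\eta_{T,j}-E_{T,j}|\lesssim h^{2km/(m+k)}\|u\|_*$.
\end{proof}

\section{An example}

In this section, we show that the interface terms in \eqref{eq:sh} cannot simply be dropped.

{\bf Example 6.1.} Let $d=2$ and $\nu=k=1$. Let $\Omega$, $U_1$ and $U_2$ be the open discs about the origin of radii $2$, $1+\epsilon$ and $1$. Then $\Omega_1$ is a coating of thickness $\epsilon$. Take $A_0=A_2=1$, $A_1=2$, $f=0$ and $u=x_1$ on $\partial\Omega$, with no other jumps. In each phase, $u=(a\varrho+b/\varrho)\cos\vartheta$ in polar coordinates. As $\epsilon\to0$, the solution tends to $x_1$ in $\Omega_0$ and $\Omega_2$. Continuity of the flux gives
\[
\partial_1u(x_\epsilon)\to\tfrac12,\qquad x_\epsilon=(1+\epsilon/2,0).
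\]

Consider the method with the ghost penalty only. Take the fluxes from the thick sides, that is, $\kappa_1=0$ and $\kappa_2=1$. Fix any fine mesh that has no vertex on the unit circle and no edge tangent to it. For small $\epsilon\ge0$ the discrete space does not depend on $\epsilon$, and the linear system is continuous in $\epsilon$.

At $\epsilon=0$ and for large $\gamma$, the usual argument for thick phases \cite{Bu} shows that the bilinear form controls $\nabla v_0$, $\nabla v_2$, the jumps and the ghost penalty. A null vector therefore has $v_0=0$. Its component $v_1$ is a single affine function that vanishes on the circle, so $v_1=0$, and then $v_2=0$. Hence the limit system is nonsingular. Integration by parts shows that its solution is $(x_1,x_1,x_1)$. Consequently,
\[
\lim_{\epsilon\to0}|\partial_1(u-u_{1,h})(x_\epsilon)|=\tfrac12
\]
on every such mesh, however fine. A linear recovery on the fictitious domain of the coating that reproduces affine functions, such as that of \cite{GY}, has the same limiting error. With the full form \eqref{eq:sh}, the error is $\mathcal O(h)$ uniformly in $\epsilon$, by Corollary \ref{cor:max}.

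\section{Conclusion}

In this paper, we have proved a finite element counterpart of the gradient estimates of Li, Vogelius and Nirenberg. A Nitsche method that penalizes the jumps of the Cauchy data has the best approximation property in $W^{1,\infty}$, uniformly in the gaps and the cuts. Fitting in a thick phase and transporting the result across the interfaces gives pointwise superconvergence on arbitrary quasi-uniform meshes. The mesh has to resolve each interface by itself, but not the distances between different interfaces.

The analysis assumes smooth interfaces and exact integration, and its constants depend on the contrast. Corners, triple junctions, and the high contrast regime, in which the stress in a gap becomes unbounded, are not covered. They would call for graded meshes and weighted versions of Theorem \ref{thm:best}.

\end{document}
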